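\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Regret}{Regret}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\KL}{KL}

\title{Minimax Rates for Streaming Sparse Regression\\ without Irrepresentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two variants of stochastic gradient descent that use $O(d)$ memory and $O(d)$ time per example, and that attain the minimax rates for $k$-sparse problems in dimension $d$ under a restricted eigenvalue condition. After $T$ examples, the first has regret $O(k\log(dT))$, where earlier bounds for streaming methods contain the product $k\log(d)\log(T)$. The same bound holds for adversarial strongly convex losses. The second has squared parameter error $O(k\log(ed/k)/T)$, which improves to $O(k/T)$ when the signals are strong. We prove matching lower bounds. For linear regression with Gaussian features, noise level $\sigma$ and at least polylogarithmic $k$, the second method reduces the error from $R$ to $\epsilon$ with $O((1+\sigma^2/\epsilon^2)k\log(ed/k)+k\log(R/\epsilon))$ examples.
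\end{abstract}

\section{Introduction}

When high-dimensional data arrive faster than they can be stored, a regression model has to be fitted in one pass, with about as much memory as a single example occupies. This paper asks how much statistical accuracy that restriction costs when the model is sparse.

In round $t$ we choose weights $w_t\in\R^d$ and then observe a convex loss $f_t$, such as $f_t(w)=\frac12(y_t-\ip{w}{x_t})^2$. The expected loss has a $k$-sparse minimizer $w^*$. Prediction is measured by the \emph{regret}
\[
\Regret(u)=\sum_{t=1}^T\big(f_t(w_t)-f_t(u)\big),
\]
usually at $u=w^*$. Estimation is measured by the \emph{parameter error}, the squared Euclidean distance from our estimate to $w^*$.

Steinhardt, Wager and Liang \cite{swl} analyzed a soft-thresholded form of stochastic gradient descent (SGD) in this setting. With gradients bounded by $B$, curvature $\alpha$ and failure probability $\delta$, their bounds on regret and parameter error are of order
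\begin{equation}\label{eq:old}
\frac{kB^2}{\alpha}\log\Big(\frac{d\log T}{\delta}\Big)\log T
\qquad\text{and}\qquad
\frac{kB^2}{\alpha^2T}\log\Big(\frac{d\log T}{\delta}\Big).
\end{equation}
The first requires the noise features to be orthogonal to the signal, and the second requires them to be irrepresentable. The authors ask whether a condition of restricted isometry type would suffice. Other linear-memory methods avoid irrepresentability, but to our knowledge their guarantees all retain the product $\log d\cdot\log T$ in the regret, and $\log d$ rather than $\log(d/k)$ in the parameter error.

We determine both minimax rates up to absolute constants, and attain them under a restricted eigenvalue condition at the computational cost of SGD. They are
\[
\frac{kB^2}{\alpha}\log(edT)
\qquad\text{and}\qquad
\frac{kB^2}{\alpha^2T}\log\Big(\frac{ed}{k\delta}\Big).
\]

\subsection{Gating and Damping Stochastic Gradient Descent}

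Both algorithms maintain a vector $z_t\in\R^d$ and use the same modified gradient. Let $R$ be a bound on $\|w^*\|_1$, and let $\tail_k(w)$ be the sum of the $d-k$ smallest of $|w_1|,\dots,|w_d|$. Throughout,
\begin{equation}\label{eq:lambda}
\eta=\frac{\alpha}{1000},\qquad \ell=\log\frac{ed}{k},\qquad
\lambda(w)=\frac{\alpha}{16k}\tail_k(w).
\end{equation}
We predict with $z_t$ scaled into the $L_1$ ball, and add an $L_1$ penalty to the gradient:
\begin{equation}\label{eq:G}
w_t=z_t\min\Big\{1,\frac{R}{\|z_t\|_1}\Big\},\qquad
G_t=\nabla f_t(w_t)+\big(\lambda(w_t)+2B\,\ind{\|z_t\|_1>R}\big)\sign(z_t).
\end{equation}
Here $\sign(0)=0$. Unlike a lasso penalty, $\lambda(w)$ vanishes on all $k$-sparse vectors.

Algorithm~\ref{alg:gate} is designed for prediction. Each coordinate has a dense estimate $\mu$ and a wealth $Z$, which records how much the coordinate has gained over predicting zero. The wealth opens a gate on the dense estimate.

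\begin{algorithm}[ht]
\caption{Gated SGD. Operations are coordinatewise, and $[\,\cdot\,]_b$ clips to $[-b,b]$.}
\label{alg:gate}
\begin{algorithmic}
\STATE $\mu_1=0$, \ $Z_1=(1/d,\dots,1/d)$
\FOR{$t=1,2,\dots$}
\STATE $z_t\gets \mu_tZ_t/(1+Z_t)$ \hfill (gating step)
\STATE predict with $w_t$ and form $G_t$ as in \eqref{eq:G}
\STATE $Z_{t+1}\gets Z_t-\eta\,G_tz_t/(16B^2)$ \hfill (wealth step)
\STATE $\mu_{t+1}\gets\big[\mu_t-\frac1t\big(\mu_t-z_t+G_t/(2\eta)\big)\big]_R$ \hfill (gradient step)
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:damp} is designed for estimation. It works at a shrinking resolution $\tau_t$. Coordinates larger than $\tau_t$ take ordinary SGD steps along $G_t$. Smaller ones are pulled toward zero, and those closest to zero take damped steps. Define
\[
a(\omega)=\min\Big\{1,\frac kd+\sqrt\ell\,|\omega|\Big\},\qquad
F(\omega)=\int_0^\omega\frac{dy}{a(y)},\qquad
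p(\omega)=\sqrt\ell\,\sign(\omega)\ind{|\omega|\le1}.
\]
The function $F$ is odd. It equals $\log(1+d\sqrt\ell\,\omega/k)/\sqrt\ell$ on $[0,(1-k/d)/\sqrt\ell]$ and has slope one afterwards, so $F^{-1}$ is also explicit. Since $\tail_k$ can be computed by linear-time selection, both algorithms use $O(d)$ memory and $O(d)$ operations per round.

\begin{algorithm}[ht]
\caption{Damped SGD. The functions $F$ and $p$ act coordinatewise.}
\label{alg:damp}
\begin{algorithmic}
\STATE Parameters: initial resolution $\tau_1$, step sizes $h_t$
\STATE $z_1=0$
\FOR{$t=1,2,\dots$}
\STATE form $G_t$ as in \eqref{eq:G}; \ $\omega_t\gets z_t/\tau_t$; \ $\zeta_t\gets h_tG_t/(\eta\tau_t)$
\STATE $z_{t+1}\gets\tau_tF^{-1}\big(F(\omega_t)-\zeta_t-4h_t\,p(\omega_t)\big)$ \hfill (gradient step)
\STATE $\tau_{t+1}\gets\tau_t\sqrt{1-h_t}$ \hfill (resolution step)
\ENDFOR
\end{algorithmic}
\end{algorithm}

The next statement is the case $R=1$, $B=2$ of Theorems~\ref{thm:regret} and~\ref{thm:param} for the squared loss. Let
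\[
\cC=\{\Delta\in\R^d:\|\Delta\|_1\le4\sqrt k\,\|\Delta\|_2\}.
\]
We write $C$ and $c$ for positive absolute constants, which may change from line to line, and take $\delta\in(0,1)$ and $1\le k\le d$.

\begin{theorem}[linear regression with restricted eigenvalues]
Let $(x_t,y_t)$ be i.i.d.\ with $\|x_t\|_\infty\le1$ and $|y_t|\le1$. Suppose that the expected squared loss has a $k$-sparse minimizer $w^*$ with $\|w^*\|_1\le1$, and that $\E\ip{x_t}{\Delta}^2\ge\alpha\|\Delta\|_2^2$ for all $\Delta\in\cC$. Then Algorithm~\ref{alg:gate} and a suitably tuned Algorithm~\ref{alg:damp} satisfy, respectively and each with probability at least $1-\delta$,
\[
\Regret(w^*)\le\frac C\alpha\Big(k\log(edT)+\log\frac1\delta\Big),
\qquad
\|z_T-w^*\|_2^2\le\frac{Ck}{\alpha^2T}\log\frac{ed}{k\delta}.
\]
\end{theorem}

\subsection{Related work}

Agarwal, Negahban and Wainwright \cite{anw} obtained parameter error of order $k\log(d)/T$ under restricted strong convexity with an epoch-based method. Gaillard and Wintenberger \cite{gw17} proved bounds of both orders in \eqref{eq:old} for strongly convex risks. They remark that the extra $\log T$ in the cumulative risk is unavoidable, because the rate in each round is minimax. A term $k\log T$ is indeed necessary. However, the least favorable $w^*$ changes from round to round, and we show that $\log T$ need not multiply $\log d$.

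For adversarial data, Gerchinovitz \cite{ger} obtained sparse logarithmic regret for the squared loss with a computationally expensive method. For strongly convex losses, the efficient algorithm of \cite{gw18} has regret $\min\{\sqrt{dk},\sqrt k\,T^{1/4}\}$ up to logarithms. That paper leaves open whether regret of order $k$, up to logarithms, can be achieved efficiently. Theorem~\ref{thm:regret}(b) shows that it can, given the curvature $\alpha$.

For linear regression, the best linear-memory guarantees we know are for multistage mirror descent \cite{ibjp,jkt}. With bounded features, and suppressing $\alpha$ and the confidence terms, the method of \cite{ibjp} reduces the error from $R$ to $\epsilon$ with about $k\log(d)\big(\log(R/\epsilon)+\sigma^2/\epsilon^2\big)$ examples. Its bound for sub-Gaussian features has a further factor $\log(dT)$. The recent online hard thresholding method of \cite{ys} stores a $d\times d$ matrix. In the batch setting, the minimax rate $k\log(ed/k)/T$ \cite{rwy} is attained by Slope and the lasso \cite{blt,sc}, and concave penalties remove the logarithm for strong signals \cite{fz,zhang}.

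Our methods combine several known devices. The gate is a per-coordinate form of the unbalanced two-expert algorithm of \cite{snl}, read as a betting scheme \cite{op}, and its analysis uses the surrogate losses of MetaGrad \cite{vek}. We enforce the $L_1$ constraint with a reduction of the kind given by Cutkosky and Orabona \cite{co}, who also obtain logarithmic regret for strongly convex losses from betting algorithms. The function $\tail_k$ is the trimmed lasso penalty \cite{bcm}, and $p$ is the derivative of a capped $L_1$ penalty \cite{zhang}. The mirror map $F$ resembles that of the hyperbolic entropy \cite{ghs} near zero and is Euclidean elsewhere.

\subsection{Outline}

Section~\ref{sec:main} gives the assumptions and main theorems. Section~\ref{sec:curv} shows that the penalty in \eqref{eq:G} turns restricted curvature into global curvature. Sections~\ref{sec:gate} and~\ref{sec:damp} analyze the two algorithms, and Section~\ref{sec:ls} treats linear regression with small noise. The longer proofs, including those of the lower bounds, are in the appendix.

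\section{Statistical Properties of Gated and Damped SGD}\label{sec:main}

\subsection{Theoretical Setup}

Let $\cW=\{w:\|w\|_1\le R\}$. The losses $f_t$ are convex and differentiable, and $\cF_t$ is generated by $f_1,\dots,f_t$. We write $w[S]$ for the restriction of $w$ to the coordinates in $S$.

\begin{enumerate}
\item \textbf{Statistical Sparsity.} There is a fixed $\cL$ with $\E[f_t\mid\cF_{t-1}]=\cL$ and $\E[\nabla f_t\mid\cF_{t-1}]=\nabla\cL$ on $\cW$. It has a minimizer $w^*$ over $\cW$ whose support $S$ has size at most $k$.

\item \textbf{Curvature.} The nonnegative function $\gap(w)=\cL(w^*)-\cL(w)+\ip{\nabla\cL(w)}{w-w^*}$ satisfies one of the following:
\begin{enumerate}
\item $\gap(w)\ge\frac\alpha2\|(w-w^*)[S]\|_2^2$ for all $w\in\cW$;
\item $\gap(w)\ge\frac\alpha2\|w-w^*\|_2^2$ for all $w\in\cW$ with $w-w^*\in\cC$.
\end{enumerate}

\item \textbf{Bounded Gradients.} $\|\nabla f_t(w)\|_\infty\le B$ for all $w\in\cW$, and $\alpha R\le B$.
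\end{enumerate}

Assumption 2(a) follows from the strong convexity assumption of \cite{swl}. Assumption 3 is stated there only for $w$ supported on $S$, but their verification for linear regression covers all of $\cW$. The requirement $\alpha R\le B$ costs at most a factor of four in $B$ when $S\neq\emptyset$, as one sees by testing Assumption 2 at $w=\pm Re_j$ with $j\in S$. We assume neither orthogonality nor irrepresentability.

For linear regression, 2(b) is the population version of the strong restricted eigenvalue condition of \cite{blt}. It holds with $\alpha/25$ whenever the inequality in 2(a) holds for every set of size $k$ in place of $S$. Indeed, if $J$ indexes the $k$ largest entries of $\Delta\in\cC$, then
\[
\|\Delta\|_2^2\le\|\Delta[J]\|_2^2+\|\Delta[J]\|_2\|\Delta\|_1/\sqrt k\le5\|\Delta[J]\|_2\|\Delta\|_2 .
\]
So a design that meets the hypotheses of \cite{swl} for all supports of size $k$ satisfies 2(b). For one fixed support, those hypotheses allow collinear noise features, which 2(a) permits and 2(b) need not.

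\subsection{Main Results}

\begin{theorem}[online prediction error]\label{thm:regret}
Consider Algorithm~\ref{alg:gate}.
\begin{enumerate}
\item[(a)] Suppose that Assumptions 1 and 3 hold. Suppose also that either 2(a) holds and we take $\lambda\equiv0$ in \eqref{eq:G}, or 2(b) holds and we take $\lambda$ from \eqref{eq:lambda}. With probability at least $1-\delta$, for all $T\ge1$,
\[
\Regret(w^*)\le\frac{CB^2}{\alpha}\Big(k\log(edT)+\log\frac1\delta\Big).
\]
\item[(b)] Let the $f_t$ be arbitrary $\alpha$-strongly convex functions on $\cW$ that satisfy Assumption 3, and take $\lambda\equiv0$. For all $T\ge1$ and all $u\in\cW$,
\[
\Regret(u)\le\frac{CB^2}{\alpha}\big(1+\|u\|_0\log(edT)\big).
\]
\end{enumerate}
\end{theorem}

The algorithm does not use $T$ or $\delta$. When $\lambda\equiv0$, it does not use $k$ either.

Our bound on the parameter error involves the effective number of weak signals,
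\[
k_T=\sum_{i\in S}\min\Big\{1,\frac{B^2\ell}{\alpha^2T(w_i^*)^2}\Big\}\le k.
\]

\begin{theorem}[parameter error]\label{thm:param}
Suppose that Assumptions 1, 2(b) and 3 hold. Run Algorithm~\ref{alg:damp} with $h_t=1/(t+256\ell)$ and $\tau_1=B/(2\eta\sqrt\ell)$. For each $T\ge1$, with probability at least $1-\delta$,
\[
\sup_{t\ge T}\|z_t-w^*\|_2^2\le\frac{CB^2}{\alpha^2T}\Big(k_T\log\frac{ed}k+k\log\frac e\delta\Big).
\]
\end{theorem}

No averaging is needed, and there is no $\log\log T$ term. If $\min_{i\in S}|w_i^*|\ge B\ell/(\alpha\sqrt T)$, then $k_T\ell\le k$ and the dimension disappears from the bound. Keeping the $k$ entries of $z_t$ of largest magnitude gives an exactly sparse estimate and at most doubles the distance to $w^*$.

Neither worst-case rate can be improved, even with unlimited time and memory.

\begin{theorem}[lower bounds]\label{thm:lower}
Let $\alpha R\le B/4$, and consider i.i.d.\ losses satisfying Assumptions 1, 2(a), 2(b) and 3.
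\begin{enumerate}
\item[(a)] If $T\ge\big(Ck^2B\sqrt{\log(4d)}/(\alpha R)\big)^4$, then every algorithm has $\E\Regret(w^*)\ge c\,\frac{kB^2}{\alpha}\log(edT)$ on some such instance.
\item[(b)] If $\delta\le1/8$ and $T\ge\big(kB/(\alpha R)\big)^2\log\frac{ed}{k\delta}$, then every estimator based on $T$ losses has parameter error at least $c\,\frac{kB^2}{\alpha^2T}\log\frac{ed}{k\delta}$, with probability at least $\delta$, on some such instance.
\end{enumerate}
\end{theorem}

\subsection{Linear Regression with Small Noise}

In linear regression, $B$ can be much larger than the noise level, and it is infinite for Gaussian features. For this case we replace Assumptions 1--3 by the following.

\begin{enumerate}
\item[4.] \textbf{Linear Model.} The pairs $(x_t,y_t)$ are i.i.d.\ with $y_t=\ip{w^*}{x_t}+\varepsilon_t$, where $w^*$ is $k$-sparse and $\|w^*\|_2\le R$. Given $x_t$, the noise $\varepsilon_t$ is symmetric and $\E[\exp(\varepsilon_t^2/\sigma^2)\mid x_t]\le2$.

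\item[5.] \textbf{Truncated Restricted Eigenvalues.} There are $\alpha>0$, $0<L\le4\sqrt k$ and $M\ge1$ such that, for every unit vector $\Delta\in\cC$ and every probability vector $\nu\in\R^d$,
\[
\E\Big[\min\{\ip{x_t}{\Delta}^2,L^2\}\ \mathbf 1\Big\{\sum\nolimits_i\nu_ix_{t,i}^2\le1,\ \|x_t\|_\infty\le M\Big\}\Big]\ge\alpha .
\]
\end{enumerate}

Assumption 5 is a small-ball condition in the spirit of \cite{men}. It implies $\alpha\le\min\{1,L^2\}$, by taking $\Delta=\nu=e_1$. There are two main examples.
\begin{itemize}
\item \emph{Bounded features.} If $\|x_t\|_\infty\le1$ and $\E\ip{x_t}{\Delta}^2\ge\alpha\|\Delta\|_2^2$ on $\cC$, it holds with $L=4\sqrt k$ and $M=1$, because neither truncation is ever active.
\item \emph{Gaussian features.} If $x_t\sim N(0,\Sigma)$ is scaled so that $\Sigma_{ii}\le1/8$, and $\Delta^\top\Sigma\Delta\ge16\alpha\|\Delta\|_2^2$ on $\cC$, it holds with $L^2=4\alpha\le1$ and $M^2=\log(ed)$. Indeed, $\ip{x_t}{\Delta}^2\ge L^2$ has probability at least $1/2$, and each constraint in the indicator fails with probability at most $1/8$.
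\end{itemize}

\begin{theorem}[sample complexity of linear regression]\label{thm:ls}
Suppose that Assumptions 4 and 5 hold, and let $0<\epsilon\le R$. Run Algorithm~\ref{alg:damp} with the gradients, step sizes and stopping rule of Section~\ref{sec:ls}. With probability at least $1-\delta$, it returns $z_T$ with $\|z_T-w^*\|_2\le\epsilon$ at a time
\begin{equation}\label{eq:ls}
T\le C\left(\frac{\sigma^2\big(k\ell+(1+L^2)\log\frac1\delta\big)}{\alpha^2\epsilon^2}
+\frac k\alpha\log\frac{edR}{k\delta\epsilon}+H\right),
\end{equation}
where
\[
H=M^2\ell+\frac{ML\sqrt k}{\alpha}\,\bar\ell\,\log\frac{eR}\epsilon,
\qquad \bar\ell=\log\frac{ed\log(eR/\epsilon)}{k\delta}.
\]
\end{theorem}

For Gaussian features, the middle term of \eqref{eq:ls} absorbs $H$ as soon as $k\ge\bar\ell^{\,2}\log(ed)$. The first term is then the minimax sample size of batch regression when $\alpha$ is of constant order \cite{blt,rwy}. In the second, the cost $k\log(ed/k)$ of finding the signals and the cost $k\log(R/\epsilon)$ of refining them are added, whereas they are multiplied in \cite{ibjp}. For general bounded features, \eqref{eq:ls} has the same product form as in \cite{ibjp}, with $\log(ed/k)$ in place of $\log d$.

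Some dependence on $R/\epsilon$ is forced by limited memory. Even when the support is known and there is no noise, a learner with $O(k^2)$ bits needs $\Omega(k\log(1/\epsilon))$ standard Gaussian examples to estimate a unit vector to angular accuracy $\epsilon\le1/10$ \cite{oai}. This applies to memory nearly linear in $d$ once $k$ is somewhat larger than $\sqrt d$. We note that our memory bounds count real numbers rather than bits.

\subsection{Proof Outline and Intuition}

Take $B=\alpha=1$ and consider a signal of size $u$. It cannot be distinguished from the noise coordinates until $t\approx\ell/u^2$. Ignoring it until then costs $u^2$ per round, or $\ell$ in total. Afterwards it can be estimated at a cost of $1/t$ per round. Each signal should therefore cost $\ell+\log T$. A lasso penalty of size $\sqrt{\ell/t}$ keeps charging $\ell/t$ per round, which produces the product in \eqref{eq:old}.

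That penalty does two jobs, and we replace it in both. First, it keeps the error inside the cone where there is curvature. We use $\lambda(w)$ for this, which creates no bias because it vanishes at $w^*$. Second, it silences the noise coordinates. We do this by gating or damping, and both mechanisms let go of a coordinate once it is large.

Our main probabilistic tool is Ville's inequality. If the $\xi_t$ are adapted and $\E[e^{\xi_t}\mid\cF_{t-1}]\le1$, then with probability at least $1-\delta$ we have $\sum_{t\le T}\xi_t\le\log(1/\delta)$ for all $T$.

\section{From Restricted Eigenvalues to Global Curvature}\label{sec:curv}

Streaming iterates need not keep their error in $\cC$. The first lemma shows that the penalty supplies curvature wherever the loss does not.

\begin{lemma}[global curvature]\label{lem:curv}
Let $w^*$ be $k$-sparse and $w\in\R^d$. Put $\Delta=w-w^*$, $n=\|\Delta\|_2$ and $m=\tail_k(w)/\sqrt k$. Then $\|\Delta\|_1^2\le3k(m^2+n^2)$, and
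\[
\frac\alpha{16}\,n^2\,\ind{\Delta\in\cC}+\lambda(w)\ip{\sign(w)}{\Delta}\ge25\eta\,(m^2+n^2).
\]
\end{lemma}

\begin{proof}
Separating the coordinates in $S$ and the $k$ largest coordinates of $w$ from the others gives $\|\Delta\|_1\le\sqrt k(\sqrt2\,n+m)$. The first claim follows by Cauchy--Schwarz. Next,
\[
\ip{\sign(w)}{\Delta}\ge\|w[S^c]\|_1-\|\Delta[S]\|_1\ge\sqrt k\,(m-n),
\]
so the penalty term is at least $\frac\alpha{16}m(m-n)$. If $m\le2n$, then $\Delta\in\cC$ and $n^2+m(m-n)\ge\frac12(m^2+n^2)$. If $m>2n$, then $m(m-n)\ge\frac12m^2\ge\frac25(m^2+n^2)$. Finally, $\frac25\cdot\frac\alpha{16}=25\eta$.
\end{proof}

The second lemma passes from $z_t$ to the weights $w_t$. It holds for both choices of $\lambda$ in Theorem~\ref{thm:regret}.

\begin{lemma}[removing the constraint]\label{lem:proj}
Under Assumption 3, $\|G_t\|_\infty\le4B$. If also $\|z_t\|_\infty\le B/(20\eta)$, then for all $u\in\cW$,
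\[
\ip{G_t}{z_t-u}\ge\ip{\nabla f_t(w_t)+\lambda(w_t)\sign(w_t)}{w_t-u}+20\eta\|z_t-w_t\|_2^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows from $\lambda(w_t)\le\alpha R\le B$. The second is trivial if $z_t=w_t$. Otherwise let $r=\|z_t-w_t\|_1=\|z_t\|_1-R$. Then $\ip{\nabla f_t(w_t)}{z_t-w_t}\ge-Br$, $\ip{\sign(z_t)}{z_t-w_t}\ge0$ and $\ip{\sign(z_t)}{z_t-u}\ge r$. So the two inner products in the statement differ by at least $Br$. To finish, use $\|z_t-w_t\|_2^2\le r\|z_t\|_\infty$.
\end{proof}

\section{Online Prediction with Gated Coordinates}\label{sec:gate}

The guarantee for the gate is deterministic. The coordinates outside the support of the comparator contribute only a constant in total, and need no curvature.

\begin{lemma}[linearized regret with sparsity]\label{lem:gate}
Under Assumption 3, Algorithm~\ref{alg:gate} has $\|z_t\|_\infty\le R$, and for all $u\in\cW$ and $T\ge1$,
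\[
\sum_{t=1}^T\ip{G_t}{z_t-u}\le\eta\sum_{t=1}^T\|(z_t-u)[\supp u]\|_2^2+\Omega_T(u),
\qquad
\Omega_T(u)=\frac{16B^2}\eta\big(1+2\|u\|_0\log(edT)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Let $\Delta_t=w_t-u$. Since $\|(z_t-u)[\supp u]\|_2^2\le2\|\Delta_t[\supp u]\|_2^2+2\|z_t-w_t\|_2^2$, Lemmas~\ref{lem:proj} and~\ref{lem:gate} give
\begin{equation}\label{eq:lin}
\sum_{t=1}^T\ip{\nabla f_t(w_t)}{\Delta_t}\le\Omega_T(u)
+\sum_{t=1}^T\Big(2\eta\|\Delta_t[\supp u]\|_2^2-\lambda(w_t)\ip{\sign(w_t)}{\Delta_t}\Big).
\end{equation}
The regret equals the left side minus $\sum_t\beta_t$, where $\beta_t=f_t(u)-f_t(w_t)+\ip{\nabla f_t(w_t)}{\Delta_t}$. In part (b), $\beta_t\ge\frac\alpha2\|\Delta_t\|_2^2\ge2\eta\|\Delta_t\|_2^2$, which proves the claim.

In part (a), take $u=w^*$. Then $0\le\beta_t\le4BR$ and $\E[\beta_t\mid\cF_{t-1}]=\gap(w_t)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, Ville's inequality applies to $(\frac12\gap(w_t)-\beta_t)/(4BR)$. With probability at least $1-\delta$, for all $T$,
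\[
\sum_{t=1}^T\beta_t\ge\frac12\sum_{t=1}^T\gap(w_t)-4BR\log\frac1\delta .
\]
Each summand on the right of \eqref{eq:lin} is at most $\frac12\gap(w_t)$. This is immediate under 2(a), and it follows from Lemma~\ref{lem:curv} under 2(b). Hence $\Regret(w^*)\le\Omega_T(w^*)+4BR\log(1/\delta)$, and $R\le B/\alpha$.
\end{proof}

\section{Parameter Estimation with Damped Coordinates}\label{sec:damp}

Online-to-batch conversion of Theorem~\ref{thm:regret} would leave a term $\log T$ in the parameter error. To avoid it, we track the Bregman divergence of the mirror map $F$,
\[
D(v,\omega)=\int_v^\omega\frac{y-v}{a(y)}\,dy,
\]
at the current resolution. Let $\phi(v)=\sqrt\ell\,|v|\,\ind{|v|\le4\sqrt\ell}$. This is the cost of a signal that is still too small to detect.

\begin{lemma}[one coordinate]\label{lem:scalar}
For all real $v$ and $\omega$:
\begin{enumerate}
\item[(i)] $D(v,\omega)\ge\frac12(\omega-v)^2$ and $D(v,0)\le\frac12v^2+\sqrt\ell\,|v|$;
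\item[(ii)] $D(rv,r\omega)\le r^2D(v,\omega)$ for $r\ge1$;
\item[(iii)] if $\sqrt\ell\,|\xi|\le1$, then $D\big(v,F^{-1}(F(\omega)-\xi)\big)\le D(v,\omega)-\xi(\omega-v)+a(\omega)\xi^2$;
\item[(iv)] $D(v,\omega)+a(\omega)\le2p(\omega)(\omega-v)+5(\omega-v)^2+4\phi(v)+3\cdot\ind{v\ne0}+k/d$.
\end{enumerate}
\end{lemma}

Put $v_t=w^*/\tau_t$, and define
\begin{gather*}
V_t=\sum_iD(v_{t,i},\omega_{t,i}),\qquad A_t=\sum_ia(\omega_{t,i}),\\
X_t=-\ip{\zeta_t}{\omega_t-v_t}+2\sum_ia(\omega_{t,i})\zeta_{t,i}^2+10h_t\|\omega_t-v_t\|_2^2-\tfrac12h_tA_t .
\end{gather*}
By (i), $\|z_t-w^*\|_2^2\le2\tau_t^2V_t$. The quantity $A_t$ is the effective number of active coordinates, and $X_t$ collects the terms that the statistical assumptions will control.

We sum over time with weights $q_t$ of two kinds. \emph{Flat} weights are $q_t=1$. Weights \emph{centered at} $\bar\tau>0$ are $q_t=\min\{\tau_t^2/\bar\tau^2,\ \bar\tau^2/\tau_t^2\}$. In both cases let $\pi_t=q_{t+1}/(1-h_t)$, which is $\cF_{t-1}$-measurable whenever the step sizes are predictable. Centered weights discount all resolutions far from $\bar\tau$. This is why Theorem~\ref{thm:param} needs no union bound over time.

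\begin{lemma}[pathwise decomposition]\label{lem:path}
Let $w^*$ be $k$-sparse. Run Algorithm~\ref{alg:damp} with any $G_t$ and $h_t$ such that $0<h_t\le1/(64\ell)$ and $\sqrt\ell\,\|\zeta_t\|_\infty\le1/2$. Then $\pi_t\le2q_t$,
\begin{equation}\label{eq:sums}
\sum_{t<T}h_t\le\log\frac{\tau_1^2}{\tau_T^2},\qquad
\sum_th_t\min\Big\{\frac{\tau_t}s,\frac s{\tau_t}\Big\}\le5\quad\text{for all }s>0,
\end{equation}
and for every $T$,
\begin{equation}\label{eq:path}
q_TV_T+\sum_{t<T}\pi_th_tA_t\le q_1V_1+\Gamma+\sum_{t<T}\pi_tX_t .
\end{equation}
For flat weights, $\Gamma=16k\log(\tau_1^2/\tau_T^2)+320k\ell$. For centered weights, $\Gamma=80k+320\,\ell\,k(\bar\tau)$, where $k(\bar\tau)=\sum_{i\in S}\min\{1,16\ell\bar\tau^2/(w_i^*)^2\}\le k$.
\end{lemma}

\begin{lemma}[negative drift with bounded gradients]\label{lem:drift}
In the setting of Theorem~\ref{thm:param}, the hypotheses of Lemma~\ref{lem:path} hold, and $\E[e^{\gamma X_t}\mid\cF_{t-1}]\le1$ for $0\le\gamma\le2/k$.
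\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Use weights centered at $\tau_T$. We have $|v_{1,i}|\le R/\tau_1\le\sqrt\ell$. Thus for $i\in S$, $D(v_{1,i},0)\le2\ell$ and $q_1\le\min\{1,\ell\tau_T^2/(w_i^*)^2\}$, so $q_1V_1\le2\ell\,k(\tau_T)$. Apply Ville's inequality to $\pi_tX_t/k$, using Lemma~\ref{lem:drift}. By \eqref{eq:path}, with probability at least $1-\delta$, for all $t$,
\[
q_tV_t\le80k+322\,\ell\,k(\tau_T)+k\log(1/\delta).
\]
For $t\ge T$ we have $\|z_t-w^*\|_2^2\le2\tau_t^2V_t=2\tau_T^2q_tV_t$. Finally, the recursion for the resolution gives
\begin{equation}\label{eq:tau}
\tau_t^2=\frac{64B^2}{\eta^2(t-1+256\ell)},
\end{equation}
so $\tau_T^2\le CB^2/(\alpha^2T)$ and $k(\tau_T)\le Ck_T$.
\end{proof}

\section{Streaming Linear Regression with Data-Driven Step Sizes}\label{sec:ls}

In linear regression, the variance of the gradient is governed by the noise and the current prediction error. Its effect on $V_t$ is proportional to $A_t$, which the algorithm can observe. We therefore let $1/h_t$ grow with $A_t$. The number of examples used is $\sum_th_t\cdot(1/h_t)$, and \eqref{eq:path} with flat weights bounds $\sum_th_tA_t$ by about $k\ell+k\log(R/\epsilon)$. This is the source of the additive form of \eqref{eq:ls}.

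Let $C_0$ be a large absolute constant, fixed in the proof. Set
\begin{gather*}
K=k\ell+(1+L^2)\log\frac1\delta,\qquad
\tau_1^2=\frac{R^2}K,\qquad \tau_*^2=\frac{\epsilon^2}{C_0K},\qquad J=\log\frac{\tau_1^2}{\tau_*^2},\\
\bar V=C_0k\Big(\ell+\log\frac J\delta\Big),\qquad b_t=6\sigma+L\tau_t\sqrt{2\bar V}.
\end{gather*}
We ignore examples with unusually large features and clip the residuals of the others. With
\[
I_t=\mathbf 1\Big\{\sum\nolimits_ia(\omega_{t,i})x_{t,i}^2\le A_t,\ \|x_t\|_\infty\le M\Big\},
\]
we replace \eqref{eq:G} by
\[
G_t=I_t\,[\ip{z_t}{x_t}-y_t]_{b_t}\,x_t+\lambda(z_t)\sign(z_t),
\]
and use the $\cF_{t-1}$-measurable step size
\begin{equation}\label{eq:h}
\frac1{h_t}=64\ell+\frac{16A_t}\eta+\frac{16\sigma^2}{\eta^2\tau_t^2}
+\frac{2\sqrt\ell\,(Mb_t+\lambda(z_t))}{\eta\tau_t}
+\frac{\bar V}\eta\Big(\frac{L^2}k+\frac{\tau_*^2}{\tau_t^2}\Big).
\end{equation}
The algorithm stops at the first $T$ with $\tau_T\le\tau_*$ and returns $z_T$. Each round still costs $O(d)$.

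The first and fourth terms of \eqref{eq:h} ensure the hypotheses of Lemma~\ref{lem:path}. The others give the following analogue of Lemma~\ref{lem:drift}, in which $m_t=\tail_k(z_t)/\sqrt k$.

\begin{lemma}[negative drift in the linear model]\label{lem:lsdrift}
Suppose that Assumptions 4 and 5 hold. Let $\gamma\ge0$ be $\cF_{t-1}$-measurable, with either $\gamma\le2/k$ or $\gamma\le2\min\{1,\tau_*^2/\tau_t^2\}/(1+L^2)$. On the event $V_t\le\bar V$,
\[
\E\big[\exp\big(\gamma(X_t+h_tm_t^2/\tau_t^2)\big)\mid\cF_{t-1}\big]\le1 .
\]
\end{lemma}

The proof of Theorem~\ref{thm:ls}, in the appendix, combines this lemma with \eqref{eq:path} three times: to keep $V_t$ below $\bar V$, to count the examples, and to bound the final error.

\section{Discussion}

Under a restricted eigenvalue condition and bounded gradients, the minimax regret and parameter error are attainable in one pass at the cost of SGD. In particular, the price $\log d$ of finding a relevant feature needs to be paid only once.

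Several questions remain. Our iterates are not exactly sparse, and we do not prove the absence of false positives that \cite{swl} obtains under irrepresentability. Both algorithms use $\alpha$. Algorithm~\ref{alg:damp} also uses the sparsity bound $k$, as do \cite{anw,gw17,ibjp} but not \cite{swl}, and it would be interesting to adapt to $k$ as Slope does. We do not know whether the term $H$ in \eqref{eq:ls} can be removed for very small $k$ or for general bounded features. Finally, we have not optimized the constants or studied the algorithms empirically.

\appendix
\section{Proofs}

\subsection{Proofs for Section~\ref{sec:main}}

We use two standard facts \cite[Chapter~2]{tsy}. By Fano's inequality, if some test identifies $u$ among the laws $(P_u)_{u\in\Theta}$ with average probability at least $1/2$, then for every law $Q$,
\begin{equation}\label{eq:fano}
\frac1{|\Theta|}\sum_{u\in\Theta}\KL(P_u\|Q)\ge\frac12\log|\Theta|-\log2 .
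\end{equation}
By the Bretagnolle--Huber inequality, the two error probabilities of any test between $P$ and $Q$ sum to at least $\frac12e^{-\KL(P\|Q)}$. Part (a) below follows the usual link between cumulative risk and redundancy \cite{yb}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $k$-sparse $u\in\cW$, let $f_t(w)=\frac\alpha2\|w\|_2^2-\ip{Y_t}{w}$, where the $Y_t\in\{\pm B/2\}^d$ are i.i.d.\ with mean $\alpha u$. Then $\cL(w)-\cL(u)=\frac\alpha2\|w-u\|_2^2$, and all the assumptions hold with $w^*=u$. Let $P_u$ be the law of $Y_t$ when its coordinates are independent. Bounding the divergence of each coordinate by its $\chi^2$ divergence gives
\begin{equation}\label{eq:kl}
\KL(P_u\|P_w)\le6\alpha^2\|u-w\|_2^2/B^2\qquad\text{if }\|u\|_\infty,\|w\|_\infty\le B/(4\alpha).
\end{equation}

(a) By conditioning on its internal randomness, we may take the algorithm to be deterministic. Let $Q$ be the law on sequences under which $Y_t$, given the past, has law $P_{[w_t]_R}$. Clipping does not increase the distance to $u$, so the chain rule and \eqref{eq:kl} give
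\[
\KL(P_u^{\otimes T}\|Q)\le\frac{12\alpha}{B^2}\,\E_u\Regret(u).
\]
Put $s=\frac{2B}\alpha\sqrt{\log(4d)/T}$ and $N=\lfloor R/(ks)\rfloor$. Let $\Theta$ consist of the vectors with exactly $k$ nonzero entries, each in $\{s,2s,\dots,Ns\}$. By Hoeffding's inequality, rounding $\sum_tY_t/(\alpha T)$ to the grid $s\mathbb Z^d$ recovers $u$ with probability at least $1/2$. The condition on $T$ gives $N\ge16kT^{1/4}$, so $|\Theta|\ge(dN/k)^k\ge(16dT^{1/4})^k$. Now apply \eqref{eq:fano}.

(b) First make the first $k$ coordinates of $Y_t$ identical, and compare $u=0$ with the vector equal to $s$ on these coordinates. Take $s^2=B^2\log(1/(4\delta))/(6\alpha^2T)$. The divergence between the two samples is at most $\log(1/(4\delta))$. By the Bretagnolle--Huber inequality, under one of the two laws the parameter error is at least $ks^2/4$ with probability at least $\delta$. This proves the claim if $N=\lfloor d/k\rfloor<2^{10}$.

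Otherwise, form $k$ disjoint blocks of $N$ coordinates, and consider the vectors with one entry equal to $s$ in each block and zeros elsewhere. At most $2^kN^{k/2}$ of them differ from a given one in at most $k/2$ blocks. A greedy choice therefore gives a set $\Theta$ with $|\Theta|\ge(\sqrt N/2)^k\ge16$ and pairwise squared distances at least $ks^2$. Take $s^2=B^2\log(\sqrt N/2)/(48\alpha^2T)$. Then $\KL(P_u^{\otimes T}\|P_0^{\otimes T})\le\frac18\log|\Theta|$, so \eqref{eq:fano} fails. Hence for some $u$ the parameter error is at least $ks^2/4$ with probability at least $1/2$.

In both constructions, the condition on $T$ ensures $ks\le R$. The larger of the two bounds proves the claim.
\end{proof}

\subsection{Proofs for Section~\ref{sec:gate}}

\begin{proof}[Proof of Lemma~\ref{lem:gate}]
Fix a coordinate and drop its index. Put $g_t=G_t/(4B)$, and measure $z_t$, $\mu_t$ and $u$ in units of $4B/\eta$. In these units $|g_t|\le1$, the clipping level is $\eta R/(4B)\le1/2$, and $Z_{t+1}=Z_t-g_tz_t$.

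If $Z_t>0$, then $z_t$ lies between $0$ and $\mu_t$, and $z_t=Z_t(\mu_t-z_t)$. Therefore
\begin{equation}\label{eq:wealth}
Z_{t+1}=Z_t\big(1+g_t(z_t-\mu_t)\big),\qquad|z_t-\mu_t|\le\tfrac12 .
\end{equation}
By induction the wealth stays positive, and $|z_t|\le|\mu_t|$ for all $t$. In particular,
\begin{equation}\label{eq:null}
\sum_{t\le T}g_tz_t=\frac1d-Z_{T+1}\le\frac1d .
\end{equation}

Now let $\tilde f_t(v)=g_t(v-z_t)+(v-z_t)^2$. We have $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and $Z_{T+1}\le1/d+T/2$. So \eqref{eq:wealth} gives
\[
-\sum_{t\le T}\tilde f_t(\mu_t)\le\log(dZ_{T+1})\le\log(edT).
\]
The update of $\mu_t$ is projected gradient descent on $\tilde f_t$ with step $1/(2t)$, and $|\tilde f_t'(\mu_t)|\le2$. As in \cite{hak},
\[
\tilde f_t(\mu_t)-\tilde f_t(u)=\tilde f_t'(\mu_t)(\mu_t-u)-(\mu_t-u)^2
\le(t-1)(\mu_t-u)^2-t(\mu_{t+1}-u)^2+\frac1t ,
\]
and these terms sum to at most $1+\log T$. Adding the two bounds,
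\begin{equation}\label{eq:signal}
\sum_{t\le T}\big(g_t(z_t-u)-(z_t-u)^2\big)=-\sum_{t\le T}\tilde f_t(u)\le2\log(edT).
\end{equation}
Sum \eqref{eq:signal} over the support of the comparator and \eqref{eq:null} over the other coordinates. Multiplying by $16B^2/\eta$ restores the original units.
\end{proof}

\subsection{Proofs for Section~\ref{sec:damp}}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Let $\psi=1/a-1\ge0$. This even function vanishes outside $[-1,1]$ and satisfies $|y|\psi(y)\le1$ and $\int_0^\infty\psi\le\log(d/k)/\sqrt\ell\le\sqrt\ell$. If $I$ is the closed interval between $v$ and $\omega$, then
\begin{equation}\label{eq:D}
D(v,\omega)=\tfrac12(\omega-v)^2+\int_I|y-v|\,\psi(y)\,dy .
\end{equation}
This gives (i). Part (ii) follows from a change of variables and $a(ry)\ge a(y)$.

For (iii), let $\omega_s=F^{-1}(F(\omega)-s\xi)$ for $s\in[0,1]$. Then $\frac d{ds}\omega_s=-\xi a(\omega_s)$ and $\frac d{ds}D(v,\omega_s)=-\xi(\omega_s-v)$. Since $a$ is $\sqrt\ell$-Lipschitz, Gr\"onwall's inequality gives $a(\omega_s)\le e^sa(\omega)$. Hence $|\omega_s-\omega|\le|\xi|a(\omega)(e^s-1)$. Integrate over $s$ and use $e-2<1$.

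For (iv), let $\chi$ be the indicator that $I$ meets $[-1,1]$. Using $|y-v|\le|y|+|v|$ in \eqref{eq:D},
\[
D(v,\omega)\le\tfrac12(\omega-v)^2+\min\{|\omega|,1\}+\ind{v\ne0}+2\chi\sqrt\ell\,|v| .
\]
Both $\min\{|\omega|,1\}$ and $a(\omega)-k/d$ are at most
\[
\omega p(\omega)+\ind{|\omega|>1}\le p(\omega)(\omega-v)+\chi\sqrt\ell\,|v|+\ind{v\ne0}+(\omega-v)^2 .
\]
Therefore
\[
D(v,\omega)+a(\omega)\le2p(\omega)(\omega-v)+\tfrac52(\omega-v)^2+4\chi\sqrt\ell\,|v|+3\cdot\ind{v\ne0}+k/d .
\]
If $|v|\le4\sqrt\ell$, the third term is at most $4\phi(v)$. If $|v|>4\sqrt\ell$ and $\chi=1$, then $|\omega-v|\ge|v|-1\ge\frac34|v|$, and the third term is at most $v^2\le2(\omega-v)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
The first bound in \eqref{eq:sums} follows from $h_t\le-\log(1-h_t)$. For the second, we have $h_t\tau_t\le2(\tau_t-\tau_{t+1})$ and $h_t/\tau_t\le2(1/\tau_{t+1}-1/\tau_t)$. By telescoping, the times with $\tau_t\le s$ contribute at most $2$, and the others at most $2\sqrt{64/63}\le3$.

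Let $\Phi_t=k+\sum_i\phi(v_{t,i})$ and $\xi=\zeta_t+4h_tp(\omega_t)$. Then $\sqrt\ell\,\|\xi\|_\infty\le1$ and $\xi_i^2\le2\zeta_{t,i}^2+h_t/2$. Lemma~\ref{lem:scalar}(ii) with $r=\tau_t/\tau_{t+1}$, followed by (iii), gives
\[
(1-h_t)V_{t+1}\le V_t-\ip{\zeta_t+4h_tp(\omega_t)}{\omega_t-v_t}+2\sum_ia(\omega_{t,i})\zeta_{t,i}^2+\tfrac12h_tA_t .
\]
Summing (iv) over the coordinates gives
\[
-4\ip{p(\omega_t)}{\omega_t-v_t}\le-2(V_t+A_t)+10\|\omega_t-v_t\|_2^2+8\Phi_t .
\]
Together these yield
\[
(1-h_t)V_{t+1}+h_tA_t\le(1-2h_t)V_t+8h_t\Phi_t+X_t .
\]
Both kinds of weights satisfy $q_{t+1}\le q_t/(1-h_t)$. Hence $\pi_t\le2q_t$ and $\pi_t(1-2h_t)\le q_t$. Multiplying the last display by $\pi_t$ and summing proves \eqref{eq:path} with $16\sum_{t<T}q_th_t\Phi_t$ in place of $\Gamma$.

It remains to bound this sum. By \eqref{eq:sums}, $\sum_{t<T}q_th_t$ is at most $\log(\tau_1^2/\tau_T^2)$ for flat weights and at most $5$ for centered weights. For $i\in S$, put $s_i=|w_i^*|/(4\sqrt\ell)$. Then $\phi(v_{t,i})=4\ell\,(s_i/\tau_t)\ind{\tau_t\ge s_i}$, so $\sum_th_t\phi(v_{t,i})\le20\ell$ by \eqref{eq:sums}. For centered weights we also have $q_t\le\min\{1,\bar\tau^2/s_i^2\}$ whenever $\tau_t\ge s_i$. These bounds give the stated values of $\Gamma$.
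\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
By \eqref{eq:tau} and $\|G_t\|_\infty\le4B$, we have $\|\zeta_t\|_\infty\le\sqrt{h_t}/2$. Since $h_t\le1/(256\ell)$, the hypotheses of Lemma~\ref{lem:path} hold. Moreover $2\sum_ia(\omega_{t,i})\zeta_{t,i}^2\le\frac12h_tA_t$.

The map $F^{-1}$ is increasing and $1$-Lipschitz, so one step moves a coordinate of $z_t$ by at most
\[
\tau_t\big(\sqrt{h_t}/2+4h_t\sqrt\ell\big)\le\tau_t\sqrt{h_t}\le B/(32\eta).
\]
If $|z_{t,i}|>R$, then $G_{t,i}$ has the sign of $z_{t,i}$, and the move is directed toward zero. By induction, $\|z_t\|_\infty\le R+B/(32\eta)\le B/(20\eta)$.

Define $\Delta$, $m$ and $n$ as in Lemma~\ref{lem:curv} with $w=w_t$, and let $\theta=h_t/(\eta\tau_t^2)\le\eta/(64B^2)$. By Lemma~\ref{lem:proj},
\begin{align*}
X_t&\le\theta\big(-\ip{G_t}{z_t-w^*}+10\eta\|z_t-w^*\|_2^2\big)\\
&\le\theta\big(-\ip{\nabla f_t(w_t)}{\Delta}-\lambda(w_t)\ip{\sign(w_t)}{\Delta}+20\eta n^2\big).
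\end{align*}
The variable $\ip{\nabla f_t(w_t)}{\Delta}$ is bounded in absolute value by $B\|\Delta\|_1$. Its conditional mean is at least $\gap(w_t)\ge\frac\alpha2n^2\ind{\Delta\in\cC}$. Hoeffding's lemma and Lemma~\ref{lem:curv} give
\[
\log\E[e^{\gamma X_t}\mid\cF_{t-1}]\le\gamma\theta\,(m^2+n^2)\big(-5\eta+\tfrac32\gamma\theta kB^2\big)\le0 .\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:ls}}

We first treat a single clipped residual.

\begin{lemma}\label{lem:clip}
Let $\varepsilon$ be symmetric with $\E e^{\varepsilon^2/\sigma^2}\le2$. Let $s\in\R$, $b\ge6\sigma$, $0\le\kappa\le1/4$ and $0\le\vartheta\le1/(16\sigma^2)$. Then $\rho=[s-\varepsilon]_b$ satisfies
\[
\E\exp\big(\vartheta(\kappa\rho^2-\rho s)\big)\le\exp\Big(-\frac\vartheta8\min\{s^2,b^2\}+2\vartheta\kappa\sigma^2\Big).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E e^{r\varepsilon^2}\le e^{r\sigma^2}$ for $0\le r\le1/\sigma^2$.

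Suppose first that $|s|\ge4\sigma$. From $\rho(s-\varepsilon)\ge\rho^2$ we get $-\rho s\le-\frac34\rho^2+\varepsilon^2$. Also $\min\{s^2,b^2\}\le2\rho^2+2\varepsilon^2$. Hence
\[
\kappa\rho^2-\rho s\le-\tfrac14\min\{s^2,b^2\}+\tfrac32\varepsilon^2 ,
\]
and the claim follows from $\frac32\sigma^2\le\frac18\min\{s^2,b^2\}$.

Now suppose that $|s|<4\sigma$. The variable $s(\rho-[-\varepsilon]_b)$ is nonnegative, and equals $s^2$ when $|\varepsilon|\le2\sigma$. This event has probability at least $3/4$, and $\E[-\varepsilon]_b=0$ by symmetry. So $s\,\E\rho\ge\frac34s^2$. Let $\varepsilon'$ be an independent copy of $\varepsilon$, and put $r=-2\vartheta s$, so that $|r|\sigma\le1/2$. Since $\rho$ is a $1$-Lipschitz function of $\varepsilon$, symmetrization gives
\[
\E e^{r(\rho-\E\rho)}\le\E\cosh\big(r(\varepsilon-\varepsilon')\big)=\big(\E\cosh(r\varepsilon)\big)^2\le e^{r^2\sigma^2}\le e^{\vartheta s^2/4}.
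\]
From $\rho^2\le2s^2+2\varepsilon^2$ we get $\E e^{2\vartheta\kappa\rho^2}\le e^{4\vartheta\kappa(s^2+\sigma^2)}$. By Cauchy--Schwarz, the logarithm of the expectation in the statement is at most $\vartheta s^2(-\frac34+\frac18+\frac12)+2\vartheta\kappa\sigma^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lsdrift}]
Let $\Delta=z_t-w^*$, $n=\|\Delta\|_2$, $s=\ip{x_t}{\Delta}$, $\rho=[s-\varepsilon_t]_{b_t}$ and $\lambda=\lambda(z_t)$. Put $\theta=h_t/(\eta\tau_t^2)$, $\vartheta=\gamma\theta$ and $\kappa=4h_tA_t/\eta$. On the event $V_t\le\bar V$ we have $n^2\le2\tau_t^2\bar V$, so $b_t\ge Ln$. From \eqref{eq:h} and the conditions on $\gamma$,
\begin{equation}\label{eq:small}
\kappa\le\tfrac14,\qquad \vartheta\sigma^2\le\tfrac\eta8\le\tfrac1{16},\qquad
2\theta\kappa\sigma^2\le\tfrac12h_tA_t,\qquad \vartheta L^2n^2\le4 .
\end{equation}
By the definition of $I_t$, we have $2\sum_ia(\omega_{t,i})\zeta_{t,i}^2\le\theta\kappa(I_t\rho^2+\lambda^2)$. Since $\alpha\le1$, we have $\kappa\lambda^2\le\eta m_t^2$. Thus
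\[
X_t+\frac{h_tm_t^2}{\tau_t^2}\le\theta\Big(I_t(\kappa\rho^2-\rho s)-\lambda\ip{\sign(z_t)}{\Delta}+10\eta n^2+2\eta m_t^2\Big)-\tfrac12h_tA_t .
\]
Condition on $\cF_{t-1}$ and $x_t$, and apply Lemma~\ref{lem:clip}. By \eqref{eq:small}, the conditional expectation of $\exp(\gamma(X_t+h_tm_t^2/\tau_t^2))$ is at most
\[
e^{-U}\exp\Big(\vartheta\big(-\lambda\ip{\sign(z_t)}{\Delta}+10\eta n^2+2\eta m_t^2\big)\Big),
\qquad U=\frac\vartheta8I_t\min\{s^2,L^2n^2\}\in[0,1].
\]
Assumption 5 with $\nu_i=a(\omega_{t,i})/A_t$, together with $e^{-U}\le1-U/2$, gives
\[
\E[e^{-U}\mid\cF_{t-1}]\le\exp\Big(-\vartheta\frac\alpha{16}n^2\ind{\Delta\in\cC}\Big).
\]
Lemma~\ref{lem:curv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
Take $C_0\ge e^3$, so that $J\ge3$. Let $T\le\infty$ be the time at which the algorithm stops. Let $T'$ be the minimum of $T$ and the first time at which $V_t>\bar V$. Write $X_t'=X_t+h_tm_t^2/\tau_t^2\ge X_t$.

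Consider the flat weights and the weights centered at $\tau_1e^{-j/2}$ for $j=0,\dots,\lceil J\rceil$. There are at most $2J$ such sequences. By Lemma~\ref{lem:lsdrift}, Ville's inequality applies to $\ind{t<T'}\pi_tX_t'/k$ for each of them. It also applies to $\ind{t<T'}\pi_tX_t'/(1+L^2)$ for the weights centered at $\tau_*$. So with probability at least $1-\delta$, for every finite $N\le T'$,
\[
\sum_{t<N}\pi_tX_t'\le
\begin{cases}
k\log(4J/\delta)&\text{for each sequence in the first group,}\\
(1+L^2)\log(2/\delta)&\text{for the weights centered at }\tau_* .
\end{cases}
\]
We work on this event. Lemma~\ref{lem:scalar}(i) gives $V_1\le\frac12K+\sqrt{k\ell K}\le\frac32K$. We also use $1+L^2\le17k$.

\emph{The potential stays bounded.} For finite $N\le T'$ we have $\tau_*^2/2\le\tau_N^2\le\tau_1^2$, so one of the centered sequences in the first group has $q_N\ge1/e$. By \eqref{eq:path}, $V_N\le C_1k(\ell+\log(J/\delta))$, where $C_1$ does not depend on $C_0$. If $C_0\ge C_1$, then $V_N\le\bar V$ for all such $N$, and hence $T'=T$.

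\emph{The number of examples.} In this step the constants may depend on $C_0$. We have $J\le C\log(eR/\epsilon)$ and $\bar V\le Ck\bar\ell$. For finite $N\le T$, \eqref{eq:path} with flat weights gives
\begin{equation}\label{eq:count}
\sum_{t<N}h_t\big(A_t+m_t^2/\tau_t^2\big)\le Ck(J+\bar\ell).
\end{equation}
For $t<T$ we have $\tau_t>\tau_*$. We use $\alpha\le L\le4\sqrt k$ and the AM--GM bounds
\[
\frac{\sqrt\ell\,M\sigma}{\alpha\tau_*}\le\frac{\sigma^2}{\alpha^2\tau_*^2}+M^2\ell,
\qquad
\frac{\sqrt\ell\,\lambda(z_t)}{\alpha\tau_t}\le\ell+\frac{m_t^2}{\tau_t^2}.
\]
With these, \eqref{eq:h} implies
\[
\frac1{h_t}\le C\left(\frac{A_t+m_t^2/\tau_t^2}\alpha
+\Big(\frac{\sigma^2}{\alpha^2\tau_*^2}+M^2\ell+\frac{k\bar\ell}\alpha\Big)\frac{\tau_*}{\tau_t}
+\frac{ML\sqrt k\,\bar\ell}\alpha\right).
\]
Multiply by $h_t$ and sum over $t<N$. By \eqref{eq:count} and \eqref{eq:sums},
\[
N-1\le C\Big(\frac k\alpha(J+\bar\ell)+\frac{\sigma^2K}{\alpha^2\epsilon^2}+M^2\ell+\frac{ML\sqrt k\,\bar\ell\,J}\alpha\Big).
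\]
Since $J+\bar\ell\le C\log\frac{edR}{k\delta\epsilon}$, the time $T$ is finite and satisfies \eqref{eq:ls}.

\emph{The final error.} For the weights centered at $\tau_*$, \eqref{eq:path} gives $q_TV_T\le C_2K$, where $C_2$ does not depend on $C_0$. Since $\tau_T\le\tau_*$,
\[
\|z_T-w^*\|_2^2\le2\tau_T^2V_T=2\tau_*^2q_TV_T\le\frac{2C_2}{C_0}\,\epsilon^2 .
\]
Taking $C_0=\max\{e^3,C_1,2C_2\}$ completes the proof.
\end{proof}

\end{document}
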